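\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bs}{\backslash}
\newcommand{\rn}[1]{\ensuremath{\mathit{#1}}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\,{\scriptstyle\mathit{#1}}}
\newcommand{\stp}[1]{\par\smallskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$}

\title{\bf Epistemic actions under test: a short completeness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Baltag, Coecke and Sadrzadeh showed that their sequent calculus of epistemic actions is sound and complete for \emph{distributive epistemic systems}, which consist of a quantale, a module and appearance maps. Their proof builds a Lindenbaum--Tarski algebra, completes it by ideals, and embeds the first structure in the second. We give a short, self-contained proof in which the model is written down directly: a formula denotes the set of \emph{tests} that it fails. Joins are unions, and the operations preserve them for a reason that involves no rule of the calculus. We also show that one axiom of the calculus, whose notation admits two readings, must be given the wider one for the theorem to be true.
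\end{abstract}

\section{Introduction}

Two children have muddy foreheads, and their father has told them that at least one of them does. Compare two things that might happen next: both children admit that they do not know their own state, or nothing happens at all. Neither action moves any mud. Yet after the first each child knows that it is dirty, and after the second it does not. We have told the two actions apart by placing them in the same \emph{scenario} and asking whether the same \emph{conclusion} follows. Call a scenario together with a conclusion a \emph{test}.

Tests behave well with respect to choice. A non-deterministic choice between actions fails a test exactly when one of the alternatives does. So if we represent an action by the set of tests that it fails, choice becomes union, even for infinitely many alternatives. Tests also behave well with respect to composition, because a test of ``$q$ and then $r$'' is a test of $q$ in a longer scenario.

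We use these two observations to prove the main theorem of Baltag, Coecke and Sadrzadeh~\cite{BCS}: their sequent calculus is sound and complete for distributive epistemic systems. The difficulty is that the calculus is finitary, whereas the operations of a model must preserve arbitrary joins. The proof in~\cite{BCS}, which refers to~\cite{Thesis} for the details, has three stages. It shows that all connectives respect interderivability and that the quotient satisfies finitary versions of the axioms. It then extends the operations to ideals and verifies the axioms again, now for arbitrary joins of ideals. Finally it shows that the quotient embeds in its ideals. Here there is one structure, and its axioms are checked once. Preservation of arbitrary joins comes from a single equivalence, eq.(\ref{eq:shift}) below, and no congruence proofs are needed for the knowledge modalities, the dynamic modality or the residuals. The remaining derivations are handled together, for actions and propositions alike, as properties of the comma.

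Interpreting an expression by its behaviour in contexts is an old idea. It underlies the Myhill--Nerode construction, Pol\'ak's syntactic semiring~\cite{Polak}, Girard's phase semantics~\cite{Girard}, and the syntactic concept lattice models of the Lambek calculus~\cite{Wurm,Kuznetsov}. Closest to our construction are that of Blok and van Alten~\cite{BvA}, who use terms with one hole, and the residuated frames of Galatos and Jipsen~\cite{GJ}. Our sets of failed tests are the complements of Galois-closed sets of contexts in their sense. Obtaining distributivity by allowing conjunction in contexts is also known~\cite{Kozak}. What we add is the application to the two-sorted calculus of~\cite{BCS}, and no result of these papers is assumed. Later work on this logic changes the calculus: Sadrzadeh and Dyckhoff~\cite{SD} give a cut-free nested calculus for the action-free part, with a Lindenbaum--Tarski completeness proof, and Dyckhoff, Sadrzadeh and Truffaut~\cite{DST} give one for a related logic with actions. See~\cite{FGKPS} for a discussion of these developments.

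Section~2 recalls the algebra. Section~3 states the calculus and proves soundness. Section~4 proves completeness, and Section~5 records some consequences of the proof.

\section{The algebra of actions and propositions}

The notions in this section are those of~\cite{BCS}, written so as to treat both sorts at once.

\begin{definition}\em
An \emph{epistemic system} over a set $\mathcal A$ of agents consists of complete lattices $Q$ and $M$, an element $1\in Q$, and operations
\[
\bullet:Q\times Q\to Q,\qquad \cdot:M\times Q\to M,\qquad f_A:Q\to Q,\qquad f_A:M\to M\qquad(A\in\mathcal A)
\]
which preserve arbitrary joins in each argument. Writing $x*q$ for $x\bullet q$ if $x\in Q$ and for $x\cdot q$ if $x\in M$, we require, for all $x$ in $Q$ or $M$ and all $q,r\in Q$,
\begin{gather}
(x*q)*r=x*(q\bullet r),\qquad x*1=x,\qquad 1\bullet q=q,\label{eq:module}\\
f_A(x*q)\leq f_A(x)*f_A(q),\qquad 1\leq f_A(1).\label{eq:lax}
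\end{gather}
The system is \emph{distributive} if the lattice $M$ is. An element $x\in M$ is a \emph{fact} if $x\cdot q\leq x$ for all $q\in Q$.
\end{definition}

Thus $Q$ is a quantale, $M$ is a right $Q$-module, and the \emph{appearance maps} $f_A$ are lax endomorphisms.

\paragraph{Modalities and residuals.}
A map $t$ between complete lattices which preserves arbitrary joins has a right adjoint $t_*$, determined by $t(x)\leq y\Leftrightarrow x\leq t_*(y)$. The remaining operations are defined by the \emph{adjoint pairs} $t\dashv t_*$
\begin{equation}\label{eq:pairs}
f_A(-)\dashv\Box_A(-),\qquad (-)\cdot q\dashv[q](-),\qquad (-)\bullet q\dashv(-)/q,\qquad q\bullet(-)\dashv q\bs(-),
\end{equation}
the first of which occurs in both sorts.

\section{The sequent calculus and its soundness}

\paragraph{Formulas and sequents.}
There are two disjoint sorts of formulas, the \emph{actions} $L_Q$ and the \emph{propositions} $L_M$:
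\begin{align*}
q&::=\sigma\mid\top\mid\bot\mid q\wedge q\mid q\vee q\mid f_A(q)\mid\Box_Aq\mid 1\mid q\bullet q\mid q/q\mid q\bs q,\\
m&::=s\mid p\mid\top\mid\bot\mid m\wedge m\mid m\vee m\mid f_A(m)\mid\Box_Am\mid m\cdot q\mid[q]m.
\end{align*}
Here $\sigma$, $s$ and $p$ are variables for actions, propositions and facts. We use $q,r$ for actions, $m,n$ for propositions, and $a,b,c,d$ for formulas of either sort.

A \emph{$Q$-sequent} $\Gamma\vdash q$ has a finite list $\Gamma$ of actions and agents on the left. In an \emph{$M$-sequent} $\Gamma\vdash m$ the list may also contain propositions. The comma is read as the operation
\[
a\odot A:=f_A(a),\qquad a\odot q:=a*q,\qquad m\odot n:=m\wedge n,
\]
and $\Gamma=\gamma_1,\dots,\gamma_k$ as the formula $\bigodot\Gamma:=(\cdots(e\odot\gamma_1)\cdots)\odot\gamma_k$, where $e=1$ in a $Q$-sequent and $e=\top$ in an $M$-sequent.

A \emph{model} is a distributive epistemic system with values for the variables, the value of each $p$ being a fact. Every formula $a$ then has a value $\sem a$, and we put $\sem\Gamma:=\sem{\bigodot\Gamma}$. The sequent $\Gamma\vdash c$ \emph{holds} in the model if $\sem\Gamma\leq\sem c$. It is \emph{valid} if it holds in every model.

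\paragraph{The shared rules.}
We list the rules of~\cite{BCS}, merging those which have the same form in both sorts.\footnote{For $M$-sequents, \rn{1L} and \rn{{\bullet}L} are called \rn{1ML} and \rn{{\bullet}ML} in~\cite{BCS}. An empty right-hand side stands there for $\bot$. We always write $\bot$, so the rule \rn{{\bot}R}, which passes from one notation to the other, is omitted.} The lists $\Gamma_Q,\Gamma'_Q$ contain only actions, $\Gamma_A$ contains only agents, and any list may be empty. In the first box $a,a_i,c,c_i$ have the same sort.
\begin{center}\small
\fbox{$\begin{array}{c}
\rl{Id}{}{a\vdash a}\qquad
\rl{{\top}R}{}{\Gamma\vdash\top}\qquad
\rl{Cut}{\Gamma\vdash a\quad a,\Delta\vdash c}{\Gamma,\Delta\vdash c}\\[3ex]
\rl{{\wedge}L}{\Gamma,a_i,\Delta\vdash c}{\Gamma,a_1\wedge a_2,\Delta\vdash c}\qquad
\rl{{\wedge}R}{\Gamma\vdash c_1\quad\Gamma\vdash c_2}{\Gamma\vdash c_1\wedge c_2}\qquad
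\rl{1L}{\Gamma,\Delta\vdash c}{\Gamma,1,\Delta\vdash c}\\[3ex]
\rl{{\vee}L}{\Gamma,a_1,\Delta\vdash c\quad\Gamma,a_2,\Delta\vdash c}{\Gamma,a_1\vee a_2,\Delta\vdash c}\qquad
\rl{{\vee}R}{\Gamma\vdash c_i}{\Gamma\vdash c_1\vee c_2}\qquad
\rl{{\bullet}L}{\Gamma,q,r,\Delta\vdash c}{\Gamma,q\bullet r,\Delta\vdash c}\\[3ex]
\rl{fL}{a,A,\Delta\vdash c}{f_A(a),\Delta\vdash c}\qquad
\rl{fR}{\Gamma\vdash c}{\Gamma,A\vdash f_A(c)}\qquad
\rl{{\Box}L}{a,\Delta\vdash c}{\Box_Aa,A,\Delta\vdash c}\qquad
\rl{{\Box}R}{\Gamma,A\vdash c}{\Gamma\vdash\Box_Ac}
\end{array}$}
\end{center}

\paragraph{The rules for $Q$-sequents.} Actions have the following further rules.
\begin{center}\small
\fbox{$\begin{array}{c}
\rl{1R}{}{\vdash 1}\qquad
\rl{{\bot}L}{}{\Gamma,\bot,\Delta\vdash q}\qquad
\rl{Agent}{A\vdash q}{1\vdash q}\qquad
\rl{{\bullet}R}{\Gamma_Q,\Gamma_A\vdash q\quad\Gamma'_Q,\Gamma_A\vdash r}{\Gamma_Q,\Gamma'_Q,\Gamma_A\vdash q\bullet r}\\[3ex]
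\rl{/L}{\Gamma_Q\vdash q\quad r\vdash r'}{r/q,\Gamma_Q\vdash r'}\qquad
\rl{/R}{\Gamma,q\vdash r}{\Gamma\vdash r/q}\qquad
\rl{\bs L}{\Gamma\vdash q\quad r\vdash r'}{\Gamma,q\bs r\vdash r'}\qquad
\rl{\bs R}{q,\Gamma_Q\vdash r}{\Gamma_Q\vdash q\bs r}
\end{array}$}
\end{center}

\paragraph{The rules for $M$-sequents.} These include the mixed rules, in which actions meet propositions.
\begin{center}\small
\fbox{$\begin{array}{c}
\rl{{\bot}L}{}{\bot\vdash m}\qquad
\rl{weakL}{\Gamma,\Delta\vdash m}{\Gamma,n,\Delta\vdash m}\qquad
\rl{contr}{\Gamma,n,n,\Delta\vdash m}{\Gamma,n,\Delta\vdash m}\qquad
\rl{fact}{\Gamma\vdash p}{\Gamma,q\vdash p}\\[3ex]
\rl{{\cdot}L}{n,q,\Delta\vdash m}{n\cdot q,\Delta\vdash m}\qquad
\rl{{\cdot}R}{\Gamma,\Gamma_A\vdash m\quad\Gamma_Q,\Gamma_A\vdash q}{\Gamma,\Gamma_Q,\Gamma_A\vdash m\cdot q}\\[3ex]
\rl{DyL}{n\vdash m\quad\Gamma_Q\vdash q}{[q]n,\Gamma_Q\vdash m}\qquad
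\rl{DyR}{\Gamma,q\vdash m}{\Gamma\vdash[q]m}\qquad
\rl{{\vee}ML}{\Gamma,q\vdash m\quad\Gamma,r\vdash m}{\Gamma,q\vee r\vdash m}\\[3ex]
\rl{exch}{\Gamma,n',n,\Delta\vdash m}{\Gamma,n,n',\Delta\vdash m}\qquad
\rl{weakR}{\Gamma\vdash\bot}{\Gamma\vdash m}\qquad
\rl{{\wedge}ML}{\Gamma,q_i,\Delta\vdash m}{\Gamma,q_1\wedge q_2,\Delta\vdash m}\\[3ex]
\rl{/ML}{\Gamma_Q\vdash q\quad\Gamma,r\vdash m}{\Gamma,r/q,\Gamma_Q\vdash m}\qquad
\rl{\bs ML}{\Gamma_Q\vdash q\quad\Gamma,r\vdash m}{\Gamma,\Gamma_Q,q\bs r\vdash m}
\end{array}$}
\end{center}

\paragraph{Note on the axiom $\bot\vdash m$.}
In~\cite{BCS} the symbol $\bot$ names both a proposition and an action, and either may stand alone on the left of an $M$-sequent. We read the axiom as covering both. This is forced, since with the proposition alone the calculus would be incomplete. To see this, delete all actions and agents from $M$-sequents, reducing each of $m\cdot q$, $[q]m$, $f_A(m)$ and $\Box_Am$ to $m$. Under the narrow reading every rule concluding an $M$-sequent becomes classically sound, even with its $Q$-premises dropped. But the sequent $\bot\vdash\bot$, with the action on the left and the proposition on the right, becomes ${}\vdash\bot$. It would therefore be underivable, although it is valid because $\top\cdot\bot=\bot$.

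\begin{theorem}[Soundness]\em
Every derivable sequent is valid.
\end{theorem}

\paragraph{Proof.}
Fix a model and identify formulas with their values. We show that if the premises of a rule hold then so does its conclusion.

\stp{i.~Rules which change one entry.}
The operation $\odot$ preserves finite joins, including the empty one, in each formula argument. For $m\wedge n$ this is distributivity. Hence $\sem{\Gamma,\gamma,\Delta}$ is monotone and preserves finite joins as a function of a formula entry $\gamma$. This gives \rn{{\wedge}L}, \rn{{\wedge}ML}, \rn{{\vee}L}, \rn{{\vee}ML} and all forms of \rn{{\bot}L}.

\stp{ii.~Rules which change an initial segment.}
Since $\sem{\Gamma,\Delta}$ is a monotone function of $\sem\Gamma$, an initial segment may be replaced by one of smaller or equal value. This covers \rn{Cut}, \rn{weakL}, \rn{{\Box}L} (as $f_A(\Box_Aa)\leq a$) and \rn{Agent} (as $1\leq f_A(1)$). In \rn{1L}, \rn{{\bullet}L}, \rn{{\cdot}L}, \rn{fL}, \rn{contr} and \rn{exch} the value does not change.

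\stp{iii.~Rules which combine lists.}
By eq.(\ref{eq:module}), $\sem{\Gamma,\Gamma_Q}=\sem\Gamma*w$, where $w$ is the product of $\Gamma_Q$ in $Q$. So \rn{/L}, \rn{/ML}, \rn{\bs L}, \rn{\bs ML} and \rn{DyL} follow by monotonicity and associativity from
\[
(r/q)\bullet q\leq r,\qquad q\bullet(q\bs r)\leq r,\qquad([q]n)\cdot q\leq n.
\]
The list $\Gamma_A$ acts as a composite $F$ of appearance maps. Iterating eq.(\ref{eq:lax}) gives $F(x*w)\leq F(x)*F(w)$, and hence \rn{{\bullet}R} and \rn{{\cdot}R}.

\stp{iv.~The remaining rules.}
The rules \rn{{\Box}R}, \rn{DyR}, \rn{/R} and \rn{\bs R} express the adjunctions~(\ref{eq:pairs}). For \rn{fact} we have $\sem\Gamma\cdot q\leq p\cdot q\leq p$. The rules \rn{Id}, \rn{1R}, \rn{{\top}R}, \rn{{\wedge}R}, \rn{{\vee}R}, \rn{fR} and \rn{weakR} are immediate.\eop

\section{The epistemic system of failed tests}

\begin{theorem}[Completeness]\label{thm:complete}\em
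There is a model in which exactly the derivable sequents hold. In particular, every valid $Q$-sequent and every valid $M$-sequent is derivable.
\end{theorem}

\paragraph{Proof.}
In this proof $\Gamma\vdash c$ asserts that the sequent is derivable.

\stp{i.~The construction.}
A \emph{step} is a map on formulas of the form $x\mapsto x\odot\gamma$ or $x\mapsto d\odot x$. Explicitly, the steps are the left-hand members of the pairs~(\ref{eq:pairs}), together with
\begin{equation}\label{eq:other}
m\cdot(-),\qquad m\wedge(-),\qquad(-)\wedge m.
\end{equation}
A \emph{scenario} is a well-sorted composite of zero or more steps. A \emph{test} is a pair $(t,c)$ of a scenario and a formula of its output sort. A formula $a$ of the input sort \emph{passes} the test if $t(a)\vdash c$, and \emph{fails} it otherwise. For a set $X$ of formulas of one sort, put
\[
|X|:=\{\text{tests failed by some member of }X\},\qquad|a|:=|\{a\}|,
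\]
and define
\[
Q:=\{\,|X| : X\subseteq L_Q\,\},\qquad M:=\{\,|X| : X\subseteq L_M\,\}.
\]
Since $\bigcup_i|X_i|=|\bigcup_iX_i|$, these are complete lattices under inclusion, with unions as joins. We take $|1|$ as the unit and set
\[
f_A|X|:=|f_A(X)|,\qquad|X|*|Y|:=|X*Y|,\qquad|X|\sqcap|Y|:=|X\wedge Y|,
\]
where connectives are applied to sets elementwise and $\sqcap$ is defined on $M$ only. These operations are well defined. Indeed, for $\diamond$ any of $\bullet$, $\cdot$ and propositional $\wedge$,
\begin{equation}\label{eq:shift}
\begin{aligned}
(t,c)\in|X\diamond Y|&\iff(t(-\diamond b),c)\in|X|\ \text{ for some }b\in Y\\
&\iff(t(a\diamond-),c)\in|Y|\ \text{ for some }a\in X,
\end{aligned}
\end{equation}
so $|X\diamond Y|$ depends on $X$ only through $|X|$, and on $Y$ only through $|Y|$. Likewise $(t,c)\in|f_A(X)|$ iff $(t(f_A(-)),c)\in|X|$. Elementwise operations preserve arbitrary unions in each argument, and therefore so do ours. We have not yet used any rule of the calculus.

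\stp{ii.~The comma.}
We claim that
\begin{align}
a\odot\gamma,\Delta\vdash c&\iff a,\gamma,\Delta\vdash c,\label{eq:comma}\\
a\vdash b&\implies t(a)\vdash t(b)&&\text{for each scenario }t,\label{eq:mono}\\
t(a)\vdash c&\iff a\vdash t_*(c)&&\text{for each pair }t\dashv t_*\text{ in (\ref{eq:pairs})}.\label{eq:adj}
\end{align}
The direction $\Leftarrow$ of eq.(\ref{eq:comma}) is \rn{fL}, \rn{{\bullet}L} or \rn{{\cdot}L}, or, when $\gamma$ is a proposition, \rn{{\wedge}L} twice followed by \rn{contr}.

Now suppose that $a\vdash a'$, and that $\gamma,\gamma'$ are either the same agent or formulas of one sort with $\gamma\vdash\gamma'$. Then
\[
a,\gamma\vdash a'\odot\gamma'
\]
by \rn{fR}, \rn{{\bullet}R} or \rn{{\cdot}R}, or by \rn{weakL} and \rn{{\wedge}R}. Taking $a'=a$ and $\gamma'=\gamma$ and applying \rn{Cut} gives the direction $\Rightarrow$ of eq.(\ref{eq:comma}). In general we obtain $a\odot\gamma\vdash a'\odot\gamma'$, which proves eq.(\ref{eq:mono}) for steps, and so for scenarios.

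In view of eq.(\ref{eq:comma}), the direction $\Rightarrow$ of eq.(\ref{eq:adj}) is \rn{{\Box}R}, \rn{DyR}, \rn{/R} or \rn{\bs R}. The corresponding left rule, applied to instances of \rn{Id}, gives $t(t_*(c))\vdash c$. The direction $\Leftarrow$ follows by eq.(\ref{eq:mono}) and \rn{Cut}.

\stp{iii.~Order and meets.}
If $a\vdash c$ then $a$ passes every test that $c$ passes, by eq.(\ref{eq:mono}) and \rn{Cut}. If $a\nvdash c$ then $a$ fails the test $(\mathrm{id},c)$, which $c$ passes. Hence
\begin{equation}\label{eq:order}
|X|\subseteq|c|\iff a\vdash c\ \text{ for all }a\in X.
\end{equation}
We always have $a\vdash\top$. By \rn{{\wedge}R}, \rn{{\wedge}L} and \rn{Cut}, we have $a\vdash b\wedge c$ iff $a\vdash b$ and $a\vdash c$. So, in both sorts, eq.(\ref{eq:order}) shows that $|\top|$ is the top and that $|b\wedge c|$ is the meet of $|b|$ and $|c|$.

For $U,V\in M$ it follows that $U\sqcap V$ lies below both $U$ and $V$. If $W\in M$ also does, then $m\vdash m\wedge m$ gives $W\subseteq W\sqcap W\subseteq U\sqcap V$. Thus $\sqcap$ is the meet of $M$. It preserves unions, so $M$ is distributive.

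\stp{iv.~Joins.}
Every scenario $t$ satisfies
\[
t(a\vee b)\vdash t(a)\vee t(b)\qquad\text{and}\qquad t(\bot)\vdash\bot.
\]
These properties hold for the identity and pass to composites by eq.(\ref{eq:mono}) and \rn{Cut}, so we may assume that $t$ is a step. By eq.(\ref{eq:comma}), $t(x)\vdash c$ then amounts to $x,\gamma\vdash c$ or to $d,x\vdash c$. With $c=t(a)\vee t(b)$ this holds for $x=a$ and $x=b$ by \rn{{\vee}R}, and hence for $x=a\vee b$ by \rn{{\vee}L} or \rn{{\vee}ML}. As for $t(\bot)\vdash\bot$, for the steps in~(\ref{eq:pairs}) it follows from $\bot\vdash t_*(\bot)$ by eq.(\ref{eq:adj}), and for those in~(\ref{eq:other}) from \rn{{\bot}L} by \rn{weakL}. (The step $m\cdot(-)$ is where the action form of $\bot\vdash m$ is used.)

By \rn{{\vee}L}, \rn{{\bot}L} and \rn{Cut} we conclude that $a\vee b$ passes any test which both $a$ and $b$ pass, and that $\bot$ passes every test. Also $|a|,|b|\subseteq|a\vee b|$ by eq.(\ref{eq:order}). So $|a\vee b|=|a|\cup|b|$ and $|\bot|=\emptyset$.

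\stp{v.~The axioms.}
In each law of eq.(\ref{eq:module}) and eq.(\ref{eq:lax}), every variable occurs exactly once on each side, so both sides preserve unions in it. It is thus enough to check the laws on elements $|a|,|q|,|r|$. By eq.(\ref{eq:order}) this means deriving them. From \rn{Id}, the rules \rn{1R}, \rn{fR}, \rn{{\bullet}R}, \rn{{\cdot}R} and \rn{1L} give
\[
\begin{array}{llll}
a,q,r\vdash(a*q)*r,\quad&a\vdash a*1,\quad&q\vdash1\bullet q,\quad&a,q,A\vdash f_A(a)*f_A(q),\\[.5ex]
a,q,r\vdash a*(q\bullet r),&a,1\vdash a,&1,q\vdash q,&A\vdash f_A(1).
\end{array}
\]
Apply \rn{{\bullet}L} to the entries $q,r$ of the first sequent and \rn{Agent} to the last sequent, and then remove all commas by eq.(\ref{eq:comma}). The results are the eight required inequalities. Hence we have a distributive epistemic system. Moreover \rn{fact} and eq.(\ref{eq:comma}) give $p\cdot q\vdash p$ for every $q$, so $|p|$ is a fact by eq.(\ref{eq:order}).

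\stp{vi.~The values of formulas and sequents.}
Give each variable $v$ the value $|v|$. Then $\sem a=|a|$ for every formula $a$, by induction. For $1$, $\bullet$, $\cdot$ and $f_A$ this is the definition, and the lattice connectives were treated in iii and iv. For a pair $t\dashv t_*$ in~(\ref{eq:pairs}), the model interprets $t$ as $|X|\mapsto|t(X)|$, using the induction hypothesis for the parameter $q$ if there is one. By eq.(\ref{eq:adj}) and eq.(\ref{eq:order}),
\[
|t(X)|\subseteq|c|\iff|X|\subseteq|t_*(c)|,
\]
so the right adjoint of this map sends $|c|$ to $|t_*(c)|$, as required.

By eq.(\ref{eq:order}), a sequent with sides $\Gamma$ and $c$ therefore holds in the model iff $\bigodot\Gamma\vdash c$. By eq.(\ref{eq:comma}) this is equivalent to $e,\Gamma\vdash c$. That in turn is equivalent to $\Gamma\vdash c$: we insert $e$ by \rn{1L} or \rn{weakL}, and remove it by a cut with the axiom ${}\vdash e$.\eop

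\section{Conclusion and further consequences}

The sets of failed tests form a distributive epistemic system in which truth and derivability coincide. The proof gives some further information at no extra cost.
\begin{itemize}
\item \emph{Frames.} The meet of $M$ distributes over arbitrary joins. So soundness and completeness hold whether ``distributive'' refers to the finite or to the infinite distributive law.
\item \emph{Assumptions.} The applications in~\cite{BCS} add axioms describing a particular situation. The proof of Theorem~\ref{thm:complete} uses only that the derivable sequents are closed under the rules. Hence, for any set $H$ of sequents, a sequent is derivable from $H$ iff it holds in every model in which $H$ holds.
\item \emph{Redundant rules.} That proof does not use \rn{exch}, \rn{weakR}, \rn{{\wedge}ML}, \rn{/ML} or \rn{\bs ML}. These rules are sound in each model, so by the previous item, applied to the calculus without them, they are derivable from the others.
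\end{itemize}
Like the original proof, ours uses \rn{Cut} freely and has no bearing on its elimination.

\end{document}
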